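\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CG}{\mathbb{C}G}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[An obstruction to $\ell^p$-dimension for all infinite groups]{An obstruction to $\boldsymbol\ell^{\boldsymbol p}$-dimension for all infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every infinite group $G$ and every $1<p<\infty$ other than $2$, we construct closed invariant subspaces $E_i\nearrow\ell^pG$ and $F_i\nearrow\ell^pG$ with $E_i\cap F_i=0$ for all $i$. This proves a conjecture of Monod and Petersen and settles a question of Gaboriau for all groups and all finite exponents. We also determine which invariant subspaces can be avoided by such an increasing sequence.
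\end{abstract}

\maketitle

\section*{Introduction and Statement of the Results}

Von Neumann dimension measures the closed invariant subspaces of $\ell^2G$, where $G$ is a discrete group, and it underlies the theory of $\ell^2$-Betti numbers. Analogues for $\ell^pG$ have been proposed by Gournay~\cite{Go10,Go14} for amenable groups and by Hayes~\cite{Ha14} for sofic groups. We show that a basic consequence of having a dimension fails for all infinite groups and all finite exponents other than $1$ and $2$.

\medskip
We use the terminology of Monod and Petersen~\cite{MP14}. \emph{Invariant} refers to left translations, and an \emph{invariant exhaustion} of $\ell^pG$ is an increasing sequence $(E_i)$ of closed invariant subspaces whose union is dense. We say that it \emph{avoids} a subspace $F$ if $E_i\cap F=0$ for all $i$. It is \emph{thin} if it avoids some non-zero closed invariant subspace. Gaboriau asked whether thin exhaustions can be ruled out, as they can for $p=2$; see~\cite[Question~1.1]{Go14}.

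Monod and Petersen found thin exhaustions when $p>2$ and $G$ has an infinite elementary amenable subgroup. They conjectured that, for $p>2$, every infinite group has one. Their construction uses Fourier analysis on an infinite abelian subgroup, so it does not reach Tarski monsters or free Burnside groups of large odd exponent, and we know of no later progress on the conjecture. We prove it in a stronger form, which also covers $1<p<2$.

\begin{theorem}\label{thm:main}
Let $G$ be an infinite group and let $1<p<\infty$, $p\neq2$.

There are two invariant exhaustions $(E_i)$ and $(F_i)$ of $\ell^pG$ such that $E_i\cap F_i=0$ for all $i$.
\end{theorem}

A single thin exhaustion leaves room for a dimension that vanishes on some non-zero subspaces. Theorem~\ref{thm:main} excludes even that: no function $d$ on closed invariant subspaces can tend to $1$ along every exhaustion and satisfy $d(E)+d(F)\leq1$ whenever $E\cap F=0$. The range of the theorem is optimal.

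\begin{corollary}\label{cor:main}
Let $G$ be a group and $1\leq p<\infty$. Then $\ell^pG$ has a thin invariant exhaustion if and only if $G$ is infinite and $p\notin\{1,2\}$.
\end{corollary}

For $1<p<2$, this \emph{contradicts} Theorem~1.2 of~\cite{Go14}, which asserts that amenable groups have no thin exhaustions in that range. The conflict occurs already for $G=\mathbb Z$; we return to it in Remark~(\ref{rem:Gournay}) below.

\medskip
We can also say exactly which subspaces are avoided. Recall that a \emph{$p$-pseudomeasure} is an operator on $\ell^pG$ in the weak-$*$ closed linear span of the left translations.

\begin{theorem}\label{thm:local}
Let $G$ be an infinite group and let $1<p<\infty$, $p\neq2$. A closed invariant subspace $F\subseteq\ell^pG$ is avoided by some invariant exhaustion if and only if $F$ does not contain the range of any non-zero $p$-pseudomeasure.
\end{theorem}

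\begin{corollary}\label{cor:icc}
If moreover all non-trivial conjugacy classes of $G$ are infinite, then every proper closed invariant subspace of $\ell^pG$ is avoided by some invariant exhaustion.
\end{corollary}

This disproves a second conjecture of~\cite{MP14}, according to which the avoided subspaces are those of $\ell^p$-dimension zero; see Remark~(\ref{rem:conj}).

\medskip
The proof solves a system of convolution equations by successive corrections. The scheme is modelled on Scott Brown's method~\cite{Br78}, as developed for dual algebras by Bercovici, Foia\c{s} and Pearcy~\cite{BFP85}. What makes it converge is that subtracting the mean is not a contraction of $L^p$ when $p\neq2$.

\section*{Proof of the Results}

Unless otherwise stated, $G$ is infinite, $1<p<\infty$ is different from $2$, and $q$ is the conjugate exponent. We write convolution as juxtaposition, identify $g\in G$ with its Dirac mass, and denote the unit of $\CG$ by $1$. Put $\tau(\varphi)=\varphi(e)$. For $x\in\ell^pG$ and $v\in\ell^qG$ the function $xv$ is bounded, and the pairing $\tau(xv)$ identifies $\ell^qG$ with the dual of $\ell^pG$.

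Let $\A$ be the Fig\`a-Talamanca--Herz space. It is the Banach space of all functions $\varphi=\sum_{l\geq1}a_lb_l$ with $\sum_l\|a_l\|_p\|b_l\|_q<\infty$, normed by the infimum of the latter sums. Clearly
\begin{equation}\label{eq:A}
\|\varphi\|_\infty\leq\|\varphi\|_\A\leq\min(\|\varphi\|_p,\|\varphi\|_q),\qquad
\|a\varphi b\|_\A\leq\|a\|_1\|\varphi\|_\A\|b\|_1\quad(a,b\in\CG).
\end{equation}
By truncation, any $\varphi\in\A$ is within any given $\eta>0$ of a finite sum $\sum_l a_lb_l$ with $a_l,b_l\in\CG$ and $\sum_l\|a_l\|_p\|b_l\|_q\leq\|\varphi\|_\A+\eta$. The $p$-pseudomeasures $P$ correspond bijectively to the functionals $\Phi\in\A^*$ by $\tau((Px)v)=\Phi(xv)$; see~\cite{He73}.

Let $\Delta$ be the normal subgroup of elements of $G$ with a finite conjugacy class. By a lemma of B.~H.~Neumann~\cite{Ne54}, no group is a finite union of cosets of subgroups of infinite index. Applied to centralisers and to the trivial subgroup, this gives:
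\begin{enumerate}
\item[(N)] \emph{If $H\leq G$ has finite index and $B\subseteq G\setminus\Delta$, $T\subseteq G$ are finite, then $gBg^{-1}\cap T=\varnothing$ for infinitely many $g\in H$.}
\end{enumerate}

Call a closed right-invariant subspace $W\subseteq\ell^qG$ \emph{full} if the products $xw$, with $x\in\ell^pG$ and $w\in W$, span a dense subspace of $\A$. In particular $\ell^qG$ is full. All our results follow from the next statement.

\begin{proposition}\label{prop:system}
Let $W$ be full, and put $\lambda_j=0$ for odd $j$ and $\lambda_j=1$ for even $j$. There are sequences $(x_j)$ in $\ell^pG$ and $(v_n)$ in $\ell^qG$ such that
\[
\|x_j-1\|_p\to0,\qquad \dist(v_n,1+W)\to0,\qquad x_jv_n=\lambda_jx_j\quad\text{whenever }j\leq n.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the proposition with $W=\ell^qG$ and set
\begin{equation}\label{eq:EF}
E_i=\{x\in\ell^pG: xv_n=0\ \ \forall\,n\geq i\},\qquad
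F_i=\{x\in\ell^pG: xv_n=x\ \ \forall\,n\geq i\}.
\end{equation}
These are increasing sequences of closed invariant subspaces, and $E_i\cap F_i=0$. We have $x_j\in E_j$ for odd $j$ and $x_j\in F_j$ for even $j$. The closure of either union is therefore an invariant subspace containing $1$, hence is $\ell^pG$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In Theorem~\ref{thm:main}, $(E_i)$ avoids every $F_j$, which gives one direction. If $G$ is finite, every exhaustion is eventually $\ell^pG$. The same holds if $p=1$, since the $E_i$ are left ideals of the unital Banach algebra $\ell^1G$ and one of them contains an invertible element. If $p=2$ and $F\neq0$, von Neumann dimension gives $\dim(E_i\cap F)\geq\dim E_i+\dim F-1>0$ for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that a pseudomeasure $P\neq0$ has range in $F$, and let $(E_i)$ be an invariant exhaustion. Then $Px\neq0$ for some $i$ and some $x\in E_i$. Pseudomeasures preserve closed invariant subspaces, so $Px\in E_i\cap F$.

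For the converse, let $W\subseteq\ell^qG$ be the annihilator of $F$. As $F$ is invariant, $W$ is right-invariant and $xw=0$ for all $x\in F$, $w\in W$. A pseudomeasure has range in $F$ exactly when its functional vanishes on all products $xw$ with $x\in\ell^pG$, $w\in W$. So if only the zero pseudomeasure has range in $F$, then $W$ is full by the Hahn--Banach theorem. Apply Proposition~\ref{prop:system} and define the exhaustion $(E_i)$ by~\eqref{eq:EF}. If $x\in E_i\cap F$, then for $n\geq i$
\[
\|x\|_\infty=\|x(v_n-1)\|_\infty\leq\|x\|_p\dist(v_n,1+W).
\]
The right-hand side tends to zero, so $x=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:icc}]
Suppose that $F$ contains the range of a pseudomeasure $P\neq0$. This range is right-invariant. Hence $F$ contains a non-zero subspace invariant on both sides, and so it contains all conjugates of some $x$ with $x(e)=1$. Approximate $x-1$ in $\ell^pG$ by some $y\in\CG$ with $y(e)=0$. By~(N), for any $N$ there are $N$ conjugates of $y$ with disjoint supports, and their average has norm $N^{1/p-1}\|y\|_p$. Thus $1\in F$ and $F=\ell^pG$. Now apply Theorem~\ref{thm:local}.
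\end{proof}

\subsection*{The corrections}
Given a finite set $T\subseteq G$, call a finite set $S\subseteq G$ \emph{$T$-separated} if $SS^{-1}$ and $S^{-1}S$ contain no non-trivial element of $T$. Fix $a\in\CG$ and let $T$ contain $(\supp a)^{-1}(\supp a)$ and $(\supp a)(\supp a)^{-1}$. If $K$ has $T$-separated support, then no two terms of $aK$, or of $Ka$, sit at the same group element. Hence
\begin{equation}\label{eq:sep}
\|aK\|_s=\|Ka\|_s=\|a\|_s\|K\|_s\qquad(1\leq s<\infty).
\end{equation}
We also need an approximate version. Fix $M,\eta>0$, $v\in\ell^qG$ and $\varphi\in\A$. If $T$ is large enough, then
\begin{equation}\label{eq:sep2}
\|vK'\|_q\leq\|v\|_q+\eta,\qquad\|K\varphi K'\|_\A\leq\|\varphi\|_\A+\eta
\end{equation}
for all $K,K'$ with $\|K\|_p,\|K'\|_q\leq1$ whose supports are $T$-separated and have at most $M$ elements. Indeed $\|K\|_1,\|K'\|_1\leq M$, so we may replace $v$ by a truncation and $\varphi$ by a finite sum $\sum_l a_lb_l$, and then apply~\eqref{eq:sep}.

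The corrections are built from the following pairs of functions, which we construct at the end of the proof.

\begin{proposition}\label{prop:pairs}
For every $\varepsilon>0$ there is $M$ with the following property. For every finite $T\subseteq G$ there are a $T$-separated set $S$ with $|S|\leq M$, a function $K$ supported in $S$ and a function $K'$ supported in $S^{-1}$, such that
\[
\|K\|_p=\|K'\|_q=\tau(KK')=1,\qquad\|K\|_\A\leq\varepsilon,\qquad\|K'\|_\A\leq\varepsilon.
\]
\end{proposition}

The product $KK'$ need not be close to $1$. The next lemma shows that a fixed multiple of it is nevertheless a better approximation to $1$ than $0$ is. The proof is an instance of Herz's multiplication of $\A$ by coefficients of $L^p$-representations~\cite{He71}, here for a Bernoulli shift. It was suggested by the work of Lebedev and Olevski\u{\i} on idempotent multipliers~\cite{LO94}.

\begin{lemma}\label{lma:gain}
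There are constants $c\in\mathbb R$ and $\theta_0<1$, depending only on $p$, with the following property. If $a,b\in\CG$ and $T$ is large enough in terms of $a$ and $b$, then every pair $K,K'$ as in Proposition~\ref{prop:pairs} satisfies
\[
\|ab-c\,aKK'b\|_\A\leq\theta_0\|a\|_p\|b\|_q.
\]
\end{lemma}

\begin{proof}
On a uniform probability space with three points, consider the function $\xi_0=(2,-1,-1)$, which has mean zero. The derivative of $t\mapsto\E|\xi_0+t|^p$ at $0$ is $p(2^{p-1}-2)/3$. This is non-zero because $p\neq2$. So there is a real $t$ for which $\xi=\xi_0+t$ satisfies $\theta_0:=\|\xi\|_p/\|\xi_0\|_p<1$. Choose a real function $\zeta$ with $\E(\xi_0\zeta)=1$ and $\|\zeta\|_q=1/\|\xi_0\|_p$, and put $c=-t\,\E\zeta$. Then
\[
\E(\xi\zeta)=1-c,\qquad\E\xi\cdot\E\zeta=-c,\qquad\|\xi\|_p\|\zeta\|_q=\theta_0.
\]
Let $(\omega_g)_{g\in S}$ be independent uniform points of that space, and set
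\[
K_\omega=\sum_{g\in S}\xi(\omega_g)K(g)\,g,\qquad K'_\omega=\sum_{h\in S}\zeta(\omega_h)K'(h^{-1})\,h^{-1}.
\]
The expectation of $\xi(\omega_g)\zeta(\omega_h)$ is $1-c$ if $g=h$ and $-c$ otherwise. Since $\tau(KK')=1$, it follows that $\E(K_\omega K'_\omega)=1-cKK'$. By~\eqref{eq:sep} and H\"older's inequality,
\begin{align*}
\|ab-c\,aKK'b\|_\A&\leq\E\big(\|aK_\omega\|_p\|K'_\omega b\|_q\big)\\
&\leq\|a\|_p\|b\|_q\big(\E\|K_\omega\|_p^p\big)^{1/p}\big(\E\|K'_\omega\|_q^q\big)^{1/q}=\theta_0\|a\|_p\|b\|_q.\qedhere
\end{align*}
\end{proof}

The following lemma is trivial for $W=\ell^qG$, so it is not needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lma:full}
If $W$ is full and $\eta>0$, there are $a\in\CG$ and $w\in W$ with $\|aw-1\|_\A<\eta$.
\end{lemma}

\begin{proof}
Choose $a_1,\dots,a_m\in\CG$ and $w_1,\dots,w_m\in W$ such that $\psi=\sum_la_lw_l$ satisfies $\|\psi-1\|_\A<\eta$. Pointwise multiplication by the indicator function $\one_\Delta$ is a contraction of $\A$, by H\"older's inequality and the identity
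\[
(xv)\one_\Delta=\sum_{D\in G/\Delta}(x\one_D)(v\one_{D^{-1}}).
\]
Hence $\|\psi\one_\Delta-1\|_\A<\eta$. Put $s=\max(p,q)>2$. By~\eqref{eq:A}, it suffices to approximate $\psi\one_\Delta$ in $\ell^sG$ by single products $aw$.

Let $N$ be large, and extend $a_i,w_i$ periodically to $1\leq i\leq mN$. Choose a finite set $B$ such that each $a_iw_j$ is within $N^{-2}$, in $\ell^sG$, of its restriction $\psi_{ij}$ to $B$. The centraliser of $B\cap\Delta$ has finite index. Using~(N), choose $g_1,\dots,g_{mN}$ in it successively so that:
\begin{enumerate}[(a)]
\item the sets $g_i(B\setminus\Delta)g_i^{-1}$ are pairwise disjoint;
\item the sets $g_iB$ are pairwise disjoint, and so are the sets $Bg_i^{-1}$;
\item for $j<i$, the sets $g_iBg_j^{-1}$ and $g_jBg_i^{-1}$ miss every $g_kBg_l^{-1}$ with $k,l<i$.
\end{enumerate}
Conditions (b) and (c) exclude only finitely many choices at each step. They ensure that each point of $G$ lies in at most two of the sets $g_iBg_j^{-1}$ with $i\neq j$.

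Put $a=N^{-1}\sum_ig_ia_i$ and $w=\sum_jw_jg_j^{-1}\in W$. Up to an error $O(1/N)$ in $\ell^sG$, the product $aw$ equals
\[
\psi\one_\Delta+\frac1N\Big(\sum_ig_i\big(\psi_{ii}\one_{G\setminus\Delta}\big)g_i^{-1}+\sum_{i\neq j}g_i\psi_{ij}g_j^{-1}\Big).
\]
The bracket has $(mN)^2$ terms, uniformly bounded in $\ell^sG$, and at most three of them are non-zero at any point. Its norm is therefore $O(N^{2/s})=o(N)$.
\end{proof}

Call a sequence in $\ell^pG$, or in $\ell^qG$, \emph{evanescent} if it is bounded in that space and tends to zero in $\A$. Let $(y_k)$ in $\ell^pG$ and $(w_k)$ in $\ell^qG$ be evanescent. For all $x\in\ell^pG$ and $v\in\ell^qG$ we have
\begin{equation}\label{eq:evan}
\|y_kv\|_\A\to0,\qquad\|xw_k\|_\A\to0,\qquad\limsup_k\|x+y_k\|_p^p\leq\|x\|_p^p+\limsup_k\|y_k\|_p^p,
\end{equation}
and the analogue of the last inequality holds for $v+w_k$. This follows from~\eqref{eq:A} if $x$ and $v$ are finitely supported, and in general by approximation.

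\begin{lemma}\label{lma:step}
There are constants $0<\theta<1$ and $C$, depending only on $p$, with the following property. If $W$ is full and $r\in\A$, there are evanescent sequences $(y_k)$ in $\ell^pG$ and $(w_k)$ in $W$ such that, for all $k$,
\[
\|y_k\|_p\leq1,\qquad\|r-y_kw_k\|_\A\leq\theta\|r\|_\A.
\]
If $W=\ell^qG$, we can also arrange that $\|w_k\|_q\leq C\|r\|_\A$.
\end{lemma}

\begin{proof}
First let $a,b\in\CG$ and $\eta>0$. We claim that there are evanescent sequences $(y_k)$ in $\ell^pG$ and $(w_k)$ in $W$ with
\begin{equation}\label{eq:one}
\limsup_k\|ab-y_kw_k\|_\A\leq\theta_0\|a\|_p\|b\|_q+\eta,
\end{equation}
and with $\|y_k\|_p=\|a\|_p$, $\|w_k\|_q=|c|\,\|b\|_q$ if $W=\ell^qG$.

By Lemma~\ref{lma:full}, choose $a_0\in\CG$ and $w\in W$ such that $\rho=a_0w-1$ satisfies $|c|\,\|a\|_1\|b\|_1\|\rho\|_\A\leq\eta$. If $W=\ell^qG$, take $a_0=w=1$. Given $k$, choose $w'\in\CG$ with $\|w-w'\|_q\leq1/k$, and let $M$ be given by Proposition~\ref{prop:pairs} for $\varepsilon=k^{-1}(1+\|w'\|_1)^{-1}$. Take $T$ so large that Lemma~\ref{lma:gain} and~\eqref{eq:sep} apply to $a$ and $b$, and that by~\eqref{eq:sep2} the resulting pair $K,K'$ satisfies
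\[
\|wK'\|_q\leq\|w\|_q+1,\qquad\|(w-w')K'\|_q\leq2/k,\qquad\|K\rho K'\|_\A\leq\|\rho\|_\A+1/k.
\]
Put $y_k=aKa_0$ and $w_k=c\,wK'b\in W$. These sequences are bounded in $\ell^pG$ and $\ell^qG$ respectively, and they have the stated norms if $W=\ell^qG$. They are evanescent because $\|K\|_\A\leq1/k$ and $\|wK'\|_\A\leq3/k$. Finally, \eqref{eq:one} follows from Lemma~\ref{lma:gain} and the identity
\[
ab-y_kw_k=(ab-c\,aKK'b)-c\,aK\rho K'b.
\]

Now fix $\theta\in(\theta_0,1)$. The case $r=0$ is trivial, so let $0<\eta<\|r\|_\A$. Approximate $r$ within $\eta$ by $\sum_{l=1}^ma_lb_l$, where $a_l,b_l\in\CG$ are non-zero and $\Lambda:=\sum_l\|a_l\|_p\|b_l\|_q\leq\|r\|_\A+\eta$. Rescale the factors so that
\[
\|a_l\|_p=t_l^{1/p},\qquad\|b_l\|_q=\Lambda t_l^{1/q},\qquad\text{where }\sum\nolimits_lt_l=1.
\]
Apply the claim to each term, with $\eta/m$ in place of $\eta$, and add up the resulting pairs of sequences one at a time. Before adding a new pair, replace it by a sufficiently sparse subsequence. By~\eqref{eq:evan}, this makes the mixed products tend to zero in $\A$, and it makes the $p$th and $q$th powers of the respective norms subadditive in the limit. We obtain evanescent sequences with
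\[
\limsup_k\|r-y_kw_k\|_\A\leq\theta_0\Lambda+2\eta.
\]
If $W=\ell^qG$, they also satisfy $\limsup_k\|y_k\|_p\leq1$ and $\limsup_k\|w_k\|_q\leq|c|\Lambda$. To conclude, take $\eta$ small, discard finitely many terms, and multiply $(y_k)$ and $(w_k)$ by reciprocal constants. If $W=\ell^qG$, the constants $1/2$ and $2$ will do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Start from $x_j=v_n=1$. We modify these vectors in steps $t=1,2,\dots$. Each step treats one pair $(j,n)$ with $j\leq n$, and each pair is treated infinitely often. The \emph{defect} of $(j,n)$ is the current value of $x_j(v_n-\lambda_j)\in\A$.

Suppose that step $t$ treats $(j,n)$ for the $m$th time. Let $r$ be its defect, and put $d_m=\|r\|_\A$ and $\alpha_m=2^{-j-n}\theta^{m/2}$. Apply Lemma~\ref{lma:step} to $r$, with either $W$ or $\ell^qG$ as the full subspace; this choice is specified below. Replace
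\[
x_j\ \text{ by }\ x_j+\alpha_my_k,\qquad v_n\ \text{ by }\ v_n-\alpha_m^{-1}w_k.
\]
In terms of the old vectors, the new defect of $(j,n)$ is
\[
(r-y_kw_k)+\alpha_my_k(v_n-\lambda_j)-\alpha_m^{-1}x_jw_k.
\]
The only other defects that change are those of the pairs $(j,n')$, by $\alpha_my_k(v_{n'}-\lambda_j)$, and those of the pairs $(j',n)$, by $-\alpha_m^{-1}x_{j'}w_k$. By~\eqref{eq:evan}, we can take $k$ so large that the new defect of $(j,n)$ has norm at most $\theta d_m+(\theta/2)^t$, and that the defect of each other pair treated so far changes by at most $(\theta/2)^t$.

Fix $(j,n)$. Its $m$th treatment takes place at a step $t\geq m$, and $\sum_{t\geq m}(\theta/2)^t\leq\theta^m$. Hence $d_{m+1}\leq\theta d_m+\theta^m$, and so
\begin{equation}\label{eq:decay}
d_m\leq\theta^{m-1}(d_1+m),
\end{equation}
whichever subspaces are used. At the first treatment of $(j,n)$ the number $d_1$ is known, and we then choose $m_0$ such that
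\[
\sum_{m>m_0}C\alpha_m^{-1}\theta^{m-1}(d_1+m)\leq2^{-n}.
\]
We use $W$ for the first $m_0$ treatments of $(j,n)$, and $\ell^qG$ for all later ones.

The corrections to $x_j$ have total norm at most $\sum_{n\geq j}\sum_m2^{-j-n}\theta^{m/2}=O(2^{-j})$. The vector $v_n$ receives finitely many corrections from $W$, and its other corrections have total norm at most $n2^{-n}$. Thus all vectors converge, and their limits satisfy $\|x_j-1\|_p=O(2^{-j})$ and $\dist(v_n,1+W)\leq n2^{-n}$. Convolution $\ell^pG\times\ell^qG\to\A$ is continuous, so the defects of the limits vanish by~\eqref{eq:decay}.
\end{proof}

It remains to prove Proposition~\ref{prop:pairs}. The map $\varphi\mapsto\check\varphi$, where $\check\varphi(g)=\varphi(g^{-1})$, reverses products and so exchanges the spaces $\A$ for $p$ and for $q$ isometrically. If $(K,K')$ is a suitable pair for $q$, then $(\check K',\check K)$ is one for $p$. We may therefore assume that $p>2$.

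It is then enough to construct $K$. Indeed, suppose $\|K\|_p=1$ and $\|K\|_\A\leq\varepsilon$, and put $K'(g^{-1})=\overline{K(g)}\,|K(g)|^{p-2}$. Then $\|K'\|_q=\tau(KK')=1$, and by~\eqref{eq:A}
\[
\|K'\|_\A\leq\|K'\|_p\leq\|K'\|_\infty^{1-q/p}\leq\varepsilon^{p-2},
\]
which suffices as $\varepsilon$ is arbitrary. We may also pass to an infinite subgroup, because extension by zero does not increase $\|\cdot\|_\A$. There are two cases:

\begin{enumerate}[(A)]
\item $\Delta$ is infinite.
\item $\Delta$ is finite.
\end{enumerate}

\subsection*{Proof in case (A)}
The centraliser of a finite subset of $\Delta$ has finite index, so it meets $\Delta$ in an infinite set. We can thus choose infinitely many commuting elements of $\Delta$ one by one, and we may assume that $G$ is abelian.

Fix $n$, and enlarge $T$ so that it is symmetric and contains $e$. We choose $h_1,\dots,h_n$ successively, writing $Q_i=\{h_1^{k_1}\cdots h_i^{k_i}:|k_1|,\dots,|k_i|\leq2\}$ and $Q_0=\{e\}$. We require that $h_i\notin TQ_{i-1}$, and that either $h_i^2=e$ or $h_i^2\notin TQ_{i-1}$. This is possible because the squaring homomorphism has either an infinite kernel or finite fibres. By induction, $Q_n\cap T=\{e\}$ and the products of the $2^n$ subsets of $\{h_1,\dots,h_n\}$ are distinct. Put
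\[
b=\prod_{i=1}^n(1+h_i),\qquad K_0=b\check b=\prod_{i=1}^n(2+h_i+h_i^{-1}).
\]
The support of $K_0$ is $T$-separated and has at most $3^n$ elements, and $\|K_0\|_\A\leq\|b\|_p\|\check b\|_q=2^n$. On the other hand, non-negative functions satisfy $\|ff'\|_p\geq\|f\|_p\|f'\|_p$, so $\|K_0\|_p^p\geq(2^p+2)^n$. Hence $K=K_0/\|K_0\|_p$ satisfies
\[
\|K\|_\A\leq(1+2^{1-p})^{-n/p}.
\]
This is at most $\varepsilon$ for some $n$ independent of $T$, and we take $M=3^n$.

\subsection*{Proof in case (B)}
The centraliser $H$ of $\Delta$ has finite index, so the elements with a finite conjugacy class in $H$ are those of $\Delta\cap H$. Passing to $H$, we may assume that $\Delta$ is finite and central.

Call $K\in\CG$ \emph{reduced} if $\|K\|_p=1$ and $\supp K$ meets each coset of $\Delta$ at most once. If $K$ is reduced, then by~(N) it has, for every finite $T$, a translate $gKh$ with $T$-separated support. So it suffices to find one reduced $K$ with $\|K\|_\A\leq\varepsilon$. The characters $\chi$ of $\Delta$ give central idempotents $e_\chi=|\Delta|^{-1}\sum_{g\in\Delta}\overline{\chi(g)}\,g$ whose sum is $1$. We first treat one character at a time. For trivial $\Delta$, the next lemma is equivalent to the fact that $\ell^qG$ is not a convolution algebra, a case of Saeki's solution of the $L^p$-conjecture~\cite{Sa90}.

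\begin{lemma}\label{lma:words}
For every character $\chi$ of $\Delta$ and every $\eta>0$, there is a reduced $K$ with $\|Ke_\chi\|_\A<\eta$.
\end{lemma}

\begin{proof}
By a \emph{word} we mean a sequence $u=(i_1,\dots,i_k)$ of distinct letters from $\{1,\dots,N\}$, and we write $|u|=k$. We claim that there are $g_1,\dots,g_N\in G$ such that the products $g_u=g_{i_1}\cdots g_{i_k}$ lie in pairwise distinct cosets of $\Delta$.

Suppose $g_1,\dots,g_{N-1}$ are chosen. Let $Q$ be the union of the cosets $g_u\Delta$ over all words without the letter $N$, including the empty word. By~(N), choose $g=g_N$ outside $Q^{-1}QQ^{-1}$ such that $g(QQ^{-1}\setminus\Delta)g^{-1}$ is disjoint from $Q^{-1}Q$. Let $x,y,x',y'\in Q$. Then $xgy\notin Q$. If $xgy=x'gy'$, then $x'^{-1}x=gy'y^{-1}g^{-1}$, which forces $y'y^{-1}\in\Delta$ and hence $x'^{-1}x\in\Delta$. The claim follows by induction.

Fix $n$ and let $N\geq2n$. For $z$ in the torus $\mathbb T^N$, write $z_u=z_{i_1}\cdots z_{i_k}$ and set
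\[
a=\sum_{1\leq|u|\leq2n}N^{-|u|/p}z_u^{-1}g_u^{-1},\qquad
b=\sum_{1\leq|u|\leq n}N^{-|u|/q}z_ug_u,\qquad\varphi=abe_\chi.
\]
There are at most $N^k$ words of length $k$. Therefore $\|a\|_p\leq(2n)^{1/p}$ and $\|b\|_q\leq n^{1/q}$, whence $\|\varphi\|_\A\leq2n$.

We now integrate $\tau(\varphi b)=\tau(abbe_\chi)$ over $z$. The term indexed by three words $u,u',u''$ survives only if the concatenation $u'u''$ is a rearrangement of $u$, and hence is itself a word. It then contributes only if $g_u^{-1}g_{u'u''}\in\Delta$, that is, only if $u=u'u''$. In that case it contributes $N^{-|u|}/|\Delta|$. Thus
\[
\int_{\mathbb T^N}\tau(\varphi b)\,dz=\frac1{|\Delta|}\sum_{k,l=1}^n\frac{N(N-1)\cdots(N-k-l+1)}{N^{k+l}},
\]
which tends to $n^2/|\Delta|$ as $N\to\infty$. For large $N$ and a suitable $z$, it follows that
\[
\|\varphi\|_p\geq\frac{|\tau(\varphi b)|}{\|b\|_q}\geq\frac{n^{1+1/p}}{2|\Delta|}.
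\]
Let $K_0$ be $|\Delta|$ times the restriction of $\varphi$ to a set of coset representatives for $\Delta$. Since $\varphi=\varphi e_\chi$, we have $K_0e_\chi=\varphi$, and so $\|K_0\|_p\geq\|\varphi\|_p$. Then $K=K_0/\|K_0\|_p$ is reduced and $\|Ke_\chi\|_\A\leq4|\Delta|\,n^{-1/p}$. Take $n$ large.
\end{proof}

We combine the characters by induction. Put $\eta=\varepsilon/|\Delta|$, and suppose that $L$ is reduced and satisfies $\|Le_\chi\|_\A<\eta$ for all $\chi$ in some set $\Xi$ of characters. We start with $L=1$ and $\Xi=\varnothing$. Given $\chi_0\notin\Xi$, Lemma~\ref{lma:words} provides a reduced $K$ with $\|Ke_{\chi_0}\|_\A<\eta/\|L\|_1$. Since $e_{\chi_0}$ is central, \eqref{eq:A} gives $\|KLe_{\chi_0}\|_\A<\eta$, and this remains true for any two-sided translate of $K$.

Replace $K$ by such a translate with $T$-separated support, where $T$ is large and contains the set $(\supp L)(\supp L)^{-1}\Delta$. Then $KL$ is reduced. By~\eqref{eq:sep2} with $K'=1$, we also have $\|KLe_\chi\|_\A<\eta$ for all $\chi\in\Xi$. So $KL$ works for $\Xi\cup\{\chi_0\}$.

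After $|\Delta|$ steps we reach a reduced $L$ with $\|L\|_\A\leq\sum_\chi\|Le_\chi\|_\A<\varepsilon$. This proves Proposition~\ref{prop:pairs}, and with it all the results of the introduction.\qed

\section*{Remarks}
\begin{enumerate}[(i)]
\setlength{\itemsep}{10pt}

\item\label{rem:Gournay} Theorem~1.2 of~\cite{Go14} is deduced there from five properties of $\dim_{\ell^p}$, labelled P1, P2, P6, P7 and P9$'$. By Theorem~\ref{thm:main}, they cannot all hold when $1<p<2$. We suspect P2, which says that an injective equivariant map of finite type cannot lower the dimension. It is applied to the sum map $E_i\oplus F\to\ell^pG$, which need not be bounded below. We have not traced the discrepancy to a specific line of that paper, and none of its results is used here. To check the counterexample for $G=\mathbb Z$, one needs only case~(A), Lemmas~\ref{lma:gain} and~\ref{lma:step}, and Proposition~\ref{prop:system}, with $W=\ell^q\mathbb Z$ throughout.

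\item\label{rem:conj} Remark~(iii) of~\cite{MP14} conjectures that, for amenable $G$, a closed invariant subspace is avoided by an exhaustion if and only if its $\ell^p$-dimension in Gournay's sense is zero. Let $G$ be the lamplighter group $(\mathbb Z/2\mathbb Z)\wr\mathbb Z$, let $h\in G$ have order two, and put $F=\{x\in\ell^pG:xh=x\}$. The elements of $F$ supported in a F{\o}lner set $\Omega$ form a space of dimension $(1/2-o(1))|\Omega|$, so $\dim_{\ell^p}F\geq1/2$ directly from~\cite[Section~3]{Go14}. Yet Corollary~\ref{cor:icc} shows that $F$ is avoided for every $1<p<\infty$ with $p\neq2$. Thus dimension zero is not a necessary condition.

\item The iteration proving Proposition~\ref{prop:system}, run with $W=\ell^qG$, also solves any finite system $x_iv_j=r_{ij}$ with prescribed $r_{ij}\in\A$: take $x_iv_j-r_{ij}$ as the defect. In particular, for infinite $G$ and $p\neq2$, every element of the Fig\`a-Talamanca--Herz algebra is a single convolution of an $\ell^p$ function with an $\ell^q$ function.
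\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BFP85}
H.~Bercovici, C.~Foia\c{s} and C.~Pearcy, \emph{Dual algebras with applications to invariant subspaces and dilation theory}, CBMS Regional Conference Series in Mathematics 56, Amer. Math. Soc., 1985.

\bibitem{Br78}
S.~W. Brown, \emph{Some invariant subspaces for subnormal operators}, Integral Equations Operator Theory \textbf{1} (1978), 310--333.

\bibitem{Go10}
A.~Gournay, \emph{A dynamical approach to von Neumann dimension}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 967--987.

\bibitem{Go14}
A.~Gournay, \emph{Further properties of $\ell^p$ dimension}, J. Funct. Anal. \textbf{266} (2014), 487--513. Numbering as in arXiv:1202.5266.

\bibitem{Ha14}
B.~Hayes, \emph{An $l^p$-version of von Neumann dimension for Banach space representations of sofic groups}, J. Funct. Anal. \textbf{266} (2014), 989--1040.

\bibitem{He71}
C.~Herz, \emph{The theory of $p$-spaces with an application to convolution operators}, Trans. Amer. Math. Soc. \textbf{154} (1971), 69--82.

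\bibitem{He73}
C.~Herz, \emph{Harmonic synthesis for subgroups}, Ann. Inst. Fourier (Grenoble) \textbf{23} (1973), no.~3, 91--123.

\bibitem{LO94}
V.~Lebedev and A.~Olevski\u{\i}, \emph{Idempotents of Fourier multiplier algebra}, Geom. Funct. Anal. \textbf{4} (1994), 539--544.

\bibitem{MP14}
N.~Monod and H.~D. Petersen, \emph{An obstruction to $\ell^p$-dimension}, Ann. Inst. Fourier (Grenoble) \textbf{64} (2014), no.~4, 1363--1371. Numbering as in arXiv:1207.1199.

\bibitem{Ne54}
B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{Sa90}
S.~Saeki, \emph{The $L^p$-conjecture and Young's inequality}, Illinois J. Math. \textbf{34} (1990), 614--627.

\end{thebibliography}

\end{document}
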